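\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\av}{av}

\title{Differentiability of Shape Function for Measurable Lagrangians in Poissonian Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study directed first passage percolation in discrete time on Poissonian points in $\R^d$. Bakhtin and Edidin proved that its shape function is $C^1$ for a class of piecewise smooth Lagrangians. We show that local regularity is not needed. In every dimension, the shape function is $C^1$ for every locally bounded Borel Lagrangian satisfying certain conditions at infinity. The Lagrangian may be discontinuous everywhere, and the weights of the points need only have a finite mean. Examples include arbitrary bounded measurable perturbations of norms and their powers.
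\end{abstract}

\noindent\textbf{Keywords:} shape function, effective Lagrangian, first passage percolation, Poisson process, BK inequality

\smallskip
\noindent\textbf{MSC 2020:} 60K37, 60K35, 82B44

\section{Introduction}

The least cost of crossing a long stretch of a random medium is usually proportional to its length, to first order. The coefficient, viewed as a function of the direction, is the shape function, or effective Lagrangian. Its convexity follows from subadditivity. Excluding corners is much harder, and there are two main approaches.

The first is due to Bakhtin and Dow \cite{BD1,BD2,BD3} and works in continuous space. A small shear preserves the law of the environment, and its effect on a fixed path is estimated by expanding the Lagrangian $L$. Bakhtin and Edidin \cite{BE} applied this approach in all dimensions to paths that must visit a Poissonian point at each step. They allow $\nabla L$ to jump on a thin set, but their hypotheses still force $L$ to be locally Lipschitz.

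The second approach is planar and uses no smoothness. The OpenAI preprint \cite{OAI} treats first passage percolation on $\mathbb Z^2$ with Gamma weights. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{JRS} adapted it to the planar corner growth model with general weights. Earlier, Auffinger and Damron \cite{AD} had proved differentiability at the edge of the planar percolation cone.

Our aim is to prove differentiability for the model of \cite{BE} \emph{in every dimension and with no continuity assumption on $L$}; see Theorem~\ref{thm:main}. For instance, the result covers $L(w)=|w|^2+h(w)$ for an arbitrary bounded Borel function $h$. For such $L$, an arbitrarily small shear may change the cost of a step by an amount of order one, so no expansion is available.

We argue by counting instead. Translating the whole future of the environment preserves its law, and a minimizing path can adjust to the translation locally, at some cost. A corner would produce a combination of such adjustments with two properties: it costs less than a supporting hyperplane predicts, and there are more ways to perform it than to undo it. Repeating it gives a very large expected number of cheap paths. We show that these paths are either disjoint or essentially equal, and their number then contradicts the van den Berg--Kesten (BK) inequality.

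Several ingredients have precedents. Comparing the numbers of ways to perform and to undo a local change is the device behind Kesten's ratio limit theorem for self-avoiding walks \cite{K}. Comparing a system with a slightly enlarged one is in the spirit of the cavity method \cite{ASS}. The BK inequality is central to \cite{OAI,JRS}. Our Lemma~\ref{lem:tight} uses the same mechanism as the estimate on rare fast crossings in \cite{OAI}, namely independent trials combined with one-sided contact of a supporting hyperplane. Unlike those papers, we do not confine paths to thin tubes. For lattice analogues of Lemma~\ref{lem:ac}, see \cite{Bates}. Our argument is qualitative: it gives no modulus of continuity for the gradient and says nothing about strict convexity.

Section~\ref{sec:setting} contains the statements and Section~\ref{sec:examples} the examples. In Section~\ref{sec:main} we derive the main theorem from Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:rest} contains the remaining proofs.

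\section{The Setting And Main Results}\label{sec:setting}

Fix $d\in\N$. We write $|E|$ for the Lebesgue measure of a set $E$, $B(x,r)$ for a Euclidean ball, and $V_d=|B(0,1)|$. The first two assumptions are those under which the shape function is constructed in \cite{BE}.

\smallskip
\textbf{Assumption (F).} The \emph{layers} $\omega_t$, $t=0,1,\dots$, are independent Poisson processes of unit intensity on $\R^d$. Their points carry i.i.d.\ weights $\varphi(t,x)\ge0$ whose law $\nu$ has a finite mean.

\smallskip
\textbf{Assumption (L1).} The function $L:\R^d\to\R$ is Borel. There are positive constants $c_0,c_1,C_0,C_1,C_2$ with $C_22^{d-1}<V_d$ and $c_1^dV_d>1$ such that
\begin{gather*}
c_0|w|-C_0\le L(w)\le C_1e^{C_2|w|^d},\quad w\in\R^d,\\
\sup\big\{L(w')-L(w):\ L(w)\le s,\ |w'-w|\le c_1(\ln s)^{1/d}\big\}=o(s),\quad s\to\infty.
\end{gather*}

A \emph{path} on a time interval $[s,t]$ is a sequence of points $\gamma_k\in\omega_k$, $s\le k\le t$. Its steps are $\Delta_k\gamma=\gamma_{k+1}-\gamma_k$, and its action is
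\[
A(\gamma)=\sum_{k=s}^{t-1}\big[L(\Delta_k\gamma)+\varphi(k+1,\gamma_{k+1})\big].
\]
Only finitely many paths on $[s,t]$ with a given starting point have action below a given level, so minimizers exist. To break ties, we give the points additional i.i.d.\ labels, uniform on $[0,1]$. Among the minimizers between two points, the one with the least sum of labels is called the \emph{geodesic}. Almost surely, geodesics are unique and their subpaths are geodesics.

For $y=(T,X)\in\N\times\R^d$, let $\tilde A(y)$ be the least action from the point of $\omega_0$ closest to $0$ to the point of $\omega_T$ closest to $X$. By \cite[Theorem~1 and Section~6]{BE}, under (F) and (L1) there is a deterministic convex function $\Lambda:\R^d\to\R$ such that, for each $v$,
\begin{equation}\label{eq:shape}
\Lambda(v)=\lim_{N\to\infty}\frac1N\tilde A(N,Nv)\quad\text{a.s.},
\end{equation}
and the limit is the same if the endpoints are placed exactly at $0$ and $Nv$. (In \cite{BE}, the action $\tilde A$ includes the first weight rather than the last. This does not affect the limit.)

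We replace the smoothness assumption (L2) of \cite{BE} by the requirement that a step can be split in two at a bounded extra cost.

\smallskip
\textbf{Assumption (S).} There is $C_S$ such that for every $w\in\R^d$ there is $w'\in\R^d$ with
\[
L(w'+x)+L(w-w'+x')\le L(w)+C_S\quad\text{for all }|x|,|x'|\le1.
\]
Since $L$ is locally bounded, this only restricts its behavior at infinity.

\begin{theorem}\label{thm:main}
Under Assumptions {\rm(F)}, {\rm(L1)} and {\rm(S)}, the shape function $\Lambda$ belongs to $C^1(\R^d)$.
\end{theorem}

For Lipschitz Lagrangians, a much shorter argument works without (S) and also identifies the gradient. Given $v$, let $\gamma^N$ be the geodesic realizing $\tilde A(N,Nv)$, and let
\[
\mu_N(E)=\frac1N\sum_{t=0}^{N-1}\Pp\{\Delta_t\gamma^N\in E\}.
\]

\begin{theorem}\label{thm:lip}
Assume {\rm(F)} and {\rm(L1)}, and suppose that $\ln(1+L-\inf L)$ is Lipschitz. Then $\Lambda\in C^1(\R^d)$. Every weak limit point $\mu$ of $(\mu_N)$ is absolutely continuous, and $\nabla\Lambda(v)=\int\nabla L\,d\mu$.
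\end{theorem}

We check in Section~\ref{sec:rest} that Theorem~\ref{thm:lip} applies to every Lagrangian covered by \cite[Theorem~2]{BE}. The regularity of the effective front, established in \cite{BE} under (L2), extends as well.

\begin{corollary}\label{cor:front}
Under the conditions of either theorem, if $\Lambda>0$ everywhere, then $\{(t,x):t>0,\ t\Lambda(x/t)=1\}$ is a $C^1$ hypersurface diffeomorphic to $\R^d$.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Bounded perturbations of convex $L$}
Every convex $L_0$ satisfies (S) with $w'=w/2$, because $L_0(w/2+x)\le\frac12L_0(w)+\frac12L_0(2x)$. Both (L1) and (S) are preserved when a bounded Borel function is added. Thus Theorem~\ref{thm:main} applies to $L=L_0+h$ for any bounded Borel $h$, where $L_0$ may be $\|w\|^\alpha$ for any norm and any $\alpha\ge1$, or the mixed Lagrangian $|w_1|+\dots+|w_m|+w_{m+1}^2+\dots+w_d^2$ of \cite{BE}.

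\subsection{Integer-valued $L$}
Take $\nu=\delta_0$ and $L(w)=\lfloor|w|/R\rfloor$ with $R>0$. The steps of zero cost form an oriented percolation model, and the action of a fixed path is a step function of the shear parameter. Nevertheless, $\Lambda\in C^1$ for all $R$ and $d$. In particular, whenever the set $\{\Lambda=0\}$ is nonempty, $\Lambda$ has no corner on its boundary. This is a counterpart of the planar result of \cite{AD} in arbitrary dimension.

\section{Proof of the Main Result}\label{sec:main}

\subsection{Preliminaries}
Adding a constant to $L$ adds the same constant to $\Lambda$, so we assume $L(w)\ge1+c_0|w|$. By (L1), for every $\eps>0$ we have $L(w')\le(1+\eps)L(w)+C_\eps$ whenever $|w-w'|\le1$. Iterating this bound gives
\begin{equation}\label{eq:growth}
L(w+x)\le C2^{|x|}L(w),\qquad |L(w+x)-L(w)|\le\eps L(w)+C_{\eps,x}.
\end{equation}
The vector $\xi$ from a given location to the closest point of a layer satisfies $\Pp\{|\xi|>s\}=e^{-V_ds^d}$, so $\E2^{|\xi|}<\infty$. Following the points closest to a straight line gives the upper bound in
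\begin{equation}\label{eq:mean}
T\Lambda(X/T)\le\E\tilde A(T,X)\le CT\,L(X/T).
\end{equation}
Kingman's subadditive ergodic theorem gives the lower bound and shows that \eqref{eq:shape} also holds in $L^1$.

Fix $v\in\R^d$ from now on. For $p$ in the subdifferential $\partial\Lambda(v)$, put
\[
L_p(w)=L(w)-\Lambda(v)-\ip p{w-v},
\]
and define $A_p$ and $\tilde A_p$ with $L_p$ in place of $L$. This does not change the geodesics. By \eqref{eq:shape} and \eqref{eq:mean},
\begin{equation}\label{eq:reduced}
\E\tilde A_p(y)\ge0\ \text{ for all }y,\qquad \E\tilde A_p(N,Nv)=o(N).
\end{equation}
Also, $\int L\,d\mu_N\le C$, so the measures $\mu_N$ are tight.

\begin{lemma}\label{lem:ac}
If $0<|E|<1$, then $\mu_N(E)\le C/\ln(1/|E|)$ for all $N$.
\end{lemma}

\begin{proof}
Let $f(w)=e^{-|w|}/|E|$ on $E$ and $f(w)=e^{-|w|}$ elsewhere, so that $\int f\le C$. By Campbell's formula, the sum of $\prod_tf(\Delta_t\gamma)$ over all paths on $[0,N]$ starting at $\gamma^N_0$ has mean $(\int f)^N$. Keeping only the term $\gamma^N$ and applying Jensen's inequality, we get
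\[
\mu_N(E)\ln(1/|E|)-\int|w|\,\mu_N(dw)\le\ln C.\qedhere
\]
\end{proof}

\subsection{Responses to shifts}
The \emph{shift} $S_{t,a}$ translates all layers with index greater than $t$ by $a\in\R^d$. Weights and labels move with their points. Shifts preserve $\Pp$.

Let $A_\omega(s,x;t,x')$ denote the least action between two points of $\omega$. The \emph{response} of radius $r\ge0$ of a geodesic $\gamma$ to $S_{t,a}$ is
\begin{align*}
\psi^r_t(a)={}&A_{S_{t,a}\omega}(t-r,\gamma_{t-r};\,t+r+1,\gamma_{t+r+1}+a)\\
&-A_\omega(t-r,\gamma_{t-r};\,t+r+1,\gamma_{t+r+1}).
\end{align*}
It depends on $\gamma$ only through $\gamma_{t-r}$ and $\gamma_{t+r+1}$. It is nonincreasing in $r$, and $\psi_t^0(a)=L(\Delta_t\gamma+a)-L(\Delta_t\gamma)$.

\begin{lemma}\label{lem:average}
For all $p\in\partial\Lambda(v)$, $a\in\R^d$ and $r\ge0$, the responses of $\gamma^N$ satisfy
\[
\liminf_{N\to\infty}\frac1N\sum_{t=r}^{N-r-1}\E\psi_t^r(a)\ge\ip pa.
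\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ consist of the times in the sum that lie in one residue class modulo $2r+1$. Apply $S_{t,a}$ for all $t\in\mathcal T$, and reoptimize $\gamma^N$ on each $[t-r,t+r+1]$. The new environment has law $\Pp$, so
\[
0\le\E\tilde A_p(N,Nv+(\#\mathcal T)a)\le\E\tilde A_p(N,Nv)+\sum_{t\in\mathcal T}\big(\E\psi_t^r(a)-\ip pa\big).
\]
Sum over the residue classes and use \eqref{eq:reduced}.
\end{proof}

Until the end of Section~\ref{sec:key}, suppose that $\partial\Lambda(v)$ contains more than one point. Choose $p_+,p_-$ in this compact convex set at maximal distance from each other, and put
\[
e=p_+-p_-,\qquad \Dc=\{\pm e/j:j\in\N\},\qquad \ell(a)=\max\{\ip{p_+}a,\ip{p_-}a\}.
\]
Note that $\ell(a)+\ell(-a)=|\ip ea|$.

Let $\sigma$ be uniform on $\{0,\dots,N-1\}$ and independent of $\omega$. Consider the array of responses $(\psi^r_{\sigma+t}(a))_{t\in\mathbb Z,\,r\ge0,\,a\in\Dc}$ of $\gamma^N$, with undefined entries set to $0$. We regard it as an element of a countable power of $[-\infty,\infty]$. Let $Q$ be a weak limit of its law along a subsequence of $N=1!,2!,3!,\dots$. We denote the coordinates under $Q$ by $\psi^r_t(a)$ again. They are stationary in $t$ and decrease to limits $\psi_t^\infty(a)$ as $r\to\infty$.

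By \eqref{eq:growth}, the positive parts of $\psi^0_\sigma(a)$, and hence those of $\psi^r_\sigma(a)$, are uniformly integrable in $N$. Lemma~\ref{lem:average}, Fatou's lemma and monotone convergence therefore show that $\psi_0^\infty(a)$ is $Q$-integrable and
\begin{equation}\label{eq:Qmean}
\E_Q\psi_0^\infty(a)\ge\ell(a),\quad a\in\Dc.
\end{equation}
Let $\pi^a$ be the conditional law of $\psi_0^\infty(a)$ given the $\sigma$-algebra of events invariant under translations of $t$. It is a random probability measure on $\R$.

\begin{lemma}\label{lem:moves}
{\rm(i)} With positive $Q$-probability, $\pi^e$ is not the image of $\pi^{-e}$ under $s\mapsto-s$.

{\rm(ii)} $Q$-almost surely, there is $a\in\Dc$ with $\pi^a\big((-\infty,\ell(a))\big)>0$.
\end{lemma}

\begin{proof}
If (i) failed, we would have $\E_Q\psi_0^\infty(e)+\E_Q\psi_0^\infty(-e)=0$. By \eqref{eq:Qmean}, this sum is at least $|e|^2$.

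For (ii), consider the decreasing sets
\[
E_j=\big\{w:\ L(w+a)-L(w)>\ell(a)-1/j\ \text{ for }a=\pm e,\pm e/2,\dots,\pm e/j\big\}.
\]
Their intersection cannot contain both $w$ and $w+a$ with $a\in\Dc$, since that would give $0\ge\ell(a)+\ell(-a)$. By the Steinhaus theorem, the difference set of a set of positive measure contains a neighborhood of $0$. Hence $|\bigcap_jE_j|=0$.

Tightness and Lemma~\ref{lem:ac} now give $\sup_N\mu_N(E_j)\to0$. The conditions defining $E_j$ are open conditions on $\psi^0$, so
\[
Q\{\psi^0_0(a)\ge\ell(a)\text{ for all }a\in\Dc\}\le\inf_j\sup_N\mu_N(E_j)=0.
\]
Thus almost surely $\psi_0^\infty(a)<\ell(a)$ for some $a\in\Dc$. Conditioning on the invariant $\sigma$-algebra gives (ii).
\end{proof}

Fix a countable dense symmetric subset of $\R$ that contains no atom of the $Q$-law of any $\psi_0^r(a)$, $0\le r\le\infty$, $a\in\Dc$. An open interval with both endpoints in this set is called \emph{admissible}. The next statement is the core of the proof. It says that a combination of shifts which is easier to perform than to undo cannot be cheap.

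\begin{proposition}\label{prop:key}
Let $p\in\{p_+,p_-\}$. Let $a_1,\dots,a_l\in\Dc$, and let $I_1,\dots,I_l$ be admissible intervals such that
\begin{equation}\label{eq:cheap}
c:=\sum_{i=1}^l\big(\ip p{a_i}-\sup I_i\big)>0.
\end{equation}
Then $\prod_i\pi^{a_i}(I_i)\le\prod_i\pi^{-a_i}(-I_i)$, $Q$-almost surely.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
There are countably many lists $(a_i,I_i)$. So we can fix a realization of $(\pi^a)$ for which Proposition~\ref{prop:key} holds for all lists and both values of $p$, both conclusions of Lemma~\ref{lem:moves} hold, and no endpoint of an admissible interval is an atom.

Take $a$ from Lemma~\ref{lem:moves}(ii), and let $a'\in\{e,-e\}$ have the same direction as $a$. There are admissible intervals $I,I'$, both shorter than $|\ip ea|$, such that
\[
\pi^a(I)>0,\qquad\sup I<\ell(a),\qquad\pi^{a'}(I')>\pi^{-a'}(-I').
\]
Here $I'$ exists by Lemma~\ref{lem:moves}(i), since a probability measure dominated by another one on all short admissible intervals equals it. Put
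\[
\rho=\frac{\pi^a(I)}{\pi^{-a}(-I)}\in(0,\infty],\qquad\rho'=\frac{\pi^{a'}(I')}{\pi^{-a'}(-I')}\in(1,\infty].
\]
If $\rho\ge1$ or $\rho'=\infty$, then a list with one copy of $(a',I')$ and sufficiently many copies of $(a,I)$ contradicts Proposition~\ref{prop:key}.

Otherwise, $\rho^{1-\lambda}(\rho')^\lambda=1$ for some $\lambda\in(0,1)$. Put $x=(1-\lambda)a+\lambda a'$. Consider lists of copies of $(a,I)$ and $(a',I')$ in which the proportion of the latter exceeds $\lambda$. They violate the conclusion of Proposition~\ref{prop:key}, so \eqref{eq:cheap} fails for both values of $p$. Letting the proportion decrease to $\lambda$, we obtain
\[
(1-\lambda)\sup I+\lambda\sup I'\ge\ell(x).
\]
The same reasoning for $(-a,-I)$ and $(-a',-I')$, with the proportion increasing to $\lambda$, gives
\[
-(1-\lambda)\inf I-\lambda\inf I'\ge\ell(-x).
\]
Adding these yields $(1-\lambda)|I|+\lambda|I'|\ge|\ip ex|\ge|\ip ea|$, contrary to the choice of $I$ and $I'$.

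Thus $\partial\Lambda(v)$ is a single point for every $v$. A finite convex function with this property is $C^1$ \cite[Theorems~25.1 and~25.5]{Rock}.\qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\subsection{Favorable times}
Suppose that the proposition fails for some $p$ and some list. Then there are positive numbers $\theta,\alpha_i,\beta_i$ such that $\alpha:=\prod_i\alpha_i>\beta:=\prod_i\beta_i$ and
\begin{equation}\label{eq:failure}
Q\big\{\pi^{a_i}(I_i)>\alpha_i\text{ and }\pi^{-a_i}(-I_i)<\beta_i\text{ for all }i\le l\big\}>4\theta.
\end{equation}

We first show that there are $\kappa>0$, $\varphi_0\ge0$ and a Borel set $E$ with
\begin{equation}\label{eq:unsat}
|E|>0,\qquad\nu([0,\varphi_0])>0,\qquad L_p+\varphi_0\le-\kappa\ \text{ on }E.
\end{equation}
If not, then almost surely every step between Poissonian points has $A_p\ge0$, both in $\omega$ and in $S_{t,a}\omega$. Hence $\psi_t^r(a)-\ip pa\ge-A_p(\gamma^N|_{[t-r,t+r+1]})$. At the random time $\sigma$, the right side tends to $0$ in $L^1$ by \eqref{eq:reduced}. So $\pi^a$ is concentrated on $[\ip pa,\infty)$, which is incompatible with \eqref{eq:cheap} and \eqref{eq:failure}.

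Put $\bar a=a_1+\dots+a_l$. We will repeat the list $K$ times, so we extend $a_i,I_i,\alpha_i,\beta_i$ periodically to $1\le i\le Kl$. Given integers $k,r,m$, divide $[k,k+Klm]$ into $Kl$ consecutive \emph{slots} of length $m$. A time $t$ is an \emph{inner time} of a slot if the slot contains $[t-2r,t+2r+1]$. We call $k$ \emph{$(r,m)$-favorable} for a geodesic if, for each $i\le Kl$,
\begin{itemize}
\item at least $\alpha_im$ inner times of slot $i$ satisfy $\psi_t^r(a_i)\in I_i$, and
\item at most $\beta_im-4r-1$ inner times of slot $i$ satisfy $\psi_t^r(-a_i)\in-I_i$.
\end{itemize}
Since the intervals are admissible, \eqref{eq:failure} remains true for the conditional laws of $\psi_0^r$ when $r$ is large. By the ergodic theorem, for each $K$, each large $r$, and all $m$ large enough depending on $K$ and $r$,
\begin{equation}\label{eq:favorable}
Q\{0\text{ is }(r,m)\text{-favorable}\}>4\theta.
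\end{equation}
The boundary of this event is $Q$-null. So the same bound holds for the time $\sigma$ on $\gamma^N$, for large $N$ in our subsequence.

\subsection{Choosing boundary data}
A \emph{window problem} of length $n$ consists of independent Poisson layers $\omega_1,\dots,\omega_{n-1}$ and of random \emph{boundary data} independent of them. The boundary data determine the layers $\omega_0,\omega_n$ and functions $U,U'$ on these two layers. The \emph{value} of a path on $[0,n]$ and the optimal value are
\[
W(\gamma)=U(\gamma_0)+A_p(\gamma)+U'(\gamma_n),\qquad G=\min_\gamma W(\gamma).
\]

To \emph{insert} $y=(T,X)\in(\N\cup\{0\})\times\R^d$ at a time $t\in\{0,\dots,n-1\}$ means to put $T$ new independent layers between layers $t$ and $t+1$, and to translate the old layers $t+1,\dots,n$, together with $U'$, by $X$. For $T=0$, this is the shift $S_{t,X}$. Let $G^{y,t}$ be the optimal value after the insertion. The law of the new problem does not depend on $t$, so we write $\E G^y$ for the mean.

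The problems constructed below come from point-to-point problems with bounded modifications of the cost. In them, all minima are attained and integrable. We write $\av_t$ for $\frac1n\sum_t$, where $t$ runs over the times in $\{0,\dots,n-1\}$ for which the summand is defined.

The next lemma produces boundary data for which prescribed insertions gain almost nothing on average, while some nearly optimal path retains a prescribed feature of $\gamma^N$.

\begin{lemma}\label{lem:window}
Let $\Yc\ni0$ be a finite set of insertion vectors with $|y|\le n$ for all $y\in\Yc$. Let $b\in[0,1]$ be a measurable function of layers $0,\dots,n$ and of a geodesic on $[0,n]$, invariant under their joint translation. Suppose that, for arbitrarily large multiples $N$ of $2n$, the average of $\E b$ over the $N/n$ consecutive segments of $\gamma^N$ exceeds $3\theta$. Then there are a window problem and a geodesic $\gamma$ on $[0,n]$, determined by its layers and boundary data, such that:
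\begin{itemize}
\item[\rm(a)] $W(\gamma)\le G+1$ and $\E b(\omega,\gamma)\ge\theta$;
\item[\rm(b)] $\E G^y\ge\E G-1$ for all $y\in\Yc$;
\item[\rm(c)] $\av_t\E L(\Delta_t\gamma)\le C_\theta$, and for each $(0,X)\in\Yc$ the same bound holds for a minimizer of the problem with $(0,X)$ inserted.
\end{itemize}
The constant $C_\theta$ does not depend on $n$, $\Yc$ or $b$.
\end{lemma}

\begin{proof}
Write $N=2Hn$. For $0\le j\le H$, a \emph{scheme of stage $j$} is a sequence $y_1,\dots,y_j\in\Yc$, with $y_i=(T_i,X_i)$. Given a scheme, take
\begin{itemize}
\item $H-j$ rewarded windows of length $n$,
\item $H$ ordinary windows of length $n$, and
\item $j$ ordinary windows of lengths $n+T_1,\dots,n+T_j$.
\end{itemize}
Arrange them along the time axis in a uniformly random order, independent of $\omega$. Consider paths with the endpoints used in $\tilde A((N,Nv)+\sum_iy_i)$. The cost of a path is its action $A_p$ minus one reward for each rewarded window. This reward is $b$, evaluated at the geodesic joining the points where the path enters and leaves the window. Ties are broken by labels, so the minimizer is a geodesic inside each window.

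Let $F_j$ be the smallest expected minimal cost among the schemes of stage $j$. By \eqref{eq:reduced}, $F_H\ge0$. Testing with $\gamma^N$ gives $F_0\le-3\theta H+o(H)$. Appending $y=0$ gives $F_{j+1}\le F_j+1$. Hence, for large $H$, there is $j\le(1-\theta)H$ with
\[
F_{j+1}\ge F_j+\theta,
\]
since otherwise $F_H-F_0\le2\theta H$.

Take a scheme attaining this $F_j$, and single out one of its rewarded windows before the order is drawn. The boundary data consist of the order and of all layers outside the interior of this window. Let $U,U'$ be the least costs of the parts of a path before and after the window. Let $\gamma$ be the restriction of the minimizer to the window. Then
\[
W(\gamma)-b(\omega,\gamma)\le G\le W(\gamma),\qquad\E[W(\gamma)-b(\omega,\gamma)]=F_j.
\]
Moreover, $G^{y,t}$ has the law of the minimal cost for the scheme $y_1,\dots,y_j,y$. Thus $\E G^y\ge F_j+\theta$ for all $y\in\Yc$. For $y=0$, this gives (a). Since $F_j\ge\E G-1$, it also gives (b).

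In any scheme, the total length is at most $2N$ and the mean velocity has norm at most $|v|+1$. By \eqref{eq:mean}, the minimizer has expected action $A$ at most $CN+H$. By symmetry, windows of the same kind and length contribute equally to it. Our window is one of at least $\theta H$ rewarded windows. In the scheme $y_1,\dots,y_j,(0,X)$, it is one of at least $H$ ordinary windows of length $n$. This proves (c).
\end{proof}

We will apply Lemma~\ref{lem:window} only once, in Section~\ref{sec:count}. Before that, we draw consequences from (a)--(c), assuming that $\Yc$ contains certain vectors. \emph{These vectors and all constants are chosen independently of $n$, $b$ and the boundary data.}

\subsection{Inserting layers}
For $y=(T,X)$ with $T\ge1$, let $\tau(y)$ be the least action $A_p$ from the location $0$ at time $0$, through layers $1,\dots,T$, to the point of layer $T$ closest to $X$.

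\begin{lemma}\label{lem:insert}
{\rm(i)} If $\gamma$ is a minimizer of a window problem and $T\ge1$, then
\[
\E(G^{y,t}-G)_+\le\E\tau(y)_++C\,\E L(\Delta_t\gamma).
\]

{\rm(ii)} For every $y\in\{0,1\}\times\R^d$ and $\eta>0$, there is $z\in\N\times\R^d$ such that, for all large integers $D$, each of
\[
\E\tau(Dz)_+,\qquad\E\tau(D(z+y))_+,\qquad\E\tau(D(z+y)+(1,0))_+
\]
is at most $\eta D$.
\end{lemma}

\begin{proof}
(i) Follow $\gamma$ to $\gamma_t$. Cross the new layers optimally to the point $\gamma_t+X+\xi$ closest to $\gamma_t+X$, and then step to $\gamma_{t+1}+X$. The new layers are independent of $\gamma$, so the crossing cost has the law of $\tau(y)$. The last step is $\Delta_t\gamma-\xi$. By \eqref{eq:growth}, it adds at most $C2^{|\xi|}L(\Delta_t\gamma)$.

(ii) Put $\Lambda_p(T,X)=T\Lambda(X/T)-T\Lambda(v)-\ip p{X-Tv}\ge0$. Let $z=(T,X)$ and $w=X/T$. By first stepping to the point closest to $w$, we bound $\tau(Dz)$ by a copy of $\tilde A_p(DT-1,(DT-1)w)$ plus a term bounded in $L^1$. The $L^1$ convergence in \eqref{eq:shape} gives
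\[
\limsup_{D\to\infty}D^{-1}\E\tau(Dz)_+\le\Lambda_p(z).
\]
One extra layer adds another term bounded in $L^1$. So it suffices to make $\Lambda_p(z)$ and $\Lambda_p(z+y)$ smaller than $\eta$.

The directional derivative of $\Lambda$ at $v$ is $h(x)=\max_{p'\in\partial\Lambda(v)}\ip{p'}x$. Thus $\Lambda_p(T,Tv+x)\to h(x)-\ip px$ as $T\to\infty$. Let $u=\pm e$ according as $p=p_\pm$. Since $p_+,p_-$ realize the diameter, $p$ is the only maximizer in $h(u)$. Therefore $h$ is differentiable at $u$ with gradient $p$. By homogeneity,
\[
h(su+x)-\ip p{su+x}\to0\quad\text{as }s\to\infty,\quad\text{for each }x.
\]
Now take $z=(T,Tv+su)$, choosing first $s$ and then $T$ large.
\end{proof}

Put $y_0=(0,K\bar a)$. The window problem with $y_0$ inserted is called the \emph{shifted problem}, and its optimal value is denoted by $G'$. Any fixed sequence of shifts with sum $K\bar a$ produces a copy of it.

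\begin{lemma}\label{lem:flat}
For every large $K$, there is $y_1$ such that, if $y_0,y_1\in\Yc$, then
\[
\av_k\Pp\{G^{y_0,k}\le G+1-cK\}\le\theta/4.
\]
\end{lemma}

\begin{proof}
Take $z$ from Lemma~\ref{lem:insert}(ii) for $y=(0,\bar a)$ and $\eta=c\theta/24$. Let $y_1=Kz+y_0$, $G'=G^{y_0,k}$ and $G''=G^{y_1,k}$. The problem defining $G''$ is also obtained from the one defining $G'$ by inserting $Kz$ at time $k$. By (b),
\begin{align*}
\E(G-G')_+&\le\E(G-G'')_++\E(G''-G')_+\\
&\le1+\E(G''-G)_++\E(G''-G')_+.
\end{align*}
By Lemma~\ref{lem:insert} and (c), the average over $k$ of the right side is at most $1+2\eta K+2CC_\theta\le3\eta K$ for large $K$. Markov's inequality completes the proof once $cK\ge2$.
\end{proof}

We now fix $K$ so that Lemma~\ref{lem:flat} applies and
\begin{equation}\label{eq:K}
(\beta/\alpha)^K<\theta^2/16,\qquad\text{and we put}\qquad\delta=\frac{\alpha^K\theta}{4(6Kl+7)}.
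\end{equation}
For times $\bt=(t_1<\dots<t_{Kl})$, let $S_\bt$ be the composition of the shifts $S_{t_i,a_i}$. It produces a copy of the shifted problem, with optimal value $G'_\bt$. It carries the path $\gamma$ of Lemma~\ref{lem:window} to a path $\bar\gamma$. By \eqref{eq:growth},
\[
W(\bar\gamma)\le W(\gamma)+C\sum_iL(\Delta_{t_i}\gamma).
\]
The same estimate for a minimizer of the original problem bounds $(G'_\bt-G)_+$. Also, (b) gives $\E(G-G'_\bt)_+\le1+\E(G'_\bt-G)_+$.

Let $\bt$ move with a parameter $k$, keeping the offsets $t_i-k$ fixed. By (a) and (c), there is a constant $C_K$, independent of the offsets, such that
\begin{equation}\label{eq:CK}
\E G'\le\E G+C_K,\qquad\av_k\E\big[W(\bar\gamma)-G'_\bt\big]\le C_K.
\end{equation}
Fix an integer $g\ge C_K/\delta$. Since $W(\bar\gamma)\ge G'_\bt$, Markov's inequality gives
\begin{equation}\label{eq:level}
\av_k\Pp\{W(\bar\gamma)>G'_\bt+g\}\le\delta.
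\end{equation}

\subsection{Nearly optimal paths}
This subsection concerns the shifted problem. For $0<t<n$, let $\Sigma_t(s)\subset\R^d\times\R_+$ be the set of weighted points which, if placed in layer $t$, would lie on a path of value at most $s$. This set does not depend on layer $t$. We write $|\Sigma_t(s)|$ for its measure under $dx\otimes\nu$.

\begin{lemma}\label{lem:tight}
There are $y_2$ and $M$ such that, if $y_0,y_0+y_2\in\Yc$, then
\[
\av_t\Pp\{|\Sigma_t(G'+g+1)|>M\}\le\delta.
\]
\end{lemma}

\begin{proof}
We will choose $\eta$ small, then $D$ large, then $M$ large. Let $w_0$ be a density point of the set $E$ in \eqref{eq:unsat}. Take $z$ from Lemma~\ref{lem:insert}(ii) for $y=(1,w_0)$, and put
\[
(T,X)=D(z+(1,w_0)),\qquad y_2=(T+1,X).
\]
Let $G''$ be the optimal value after inserting $y_2$ at time $t$ into the shifted problem. By (b) and \eqref{eq:CK}, $\E G''\ge\E G'-C_K-1$. Lemma~\ref{lem:insert} and (c) then give, for large $D$,
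\begin{equation}\label{eq:nogain}
\av_t\E(G'-G'')_+\le C_K+1+\eta D+CC_\theta\le2\eta D.
\end{equation}

A \emph{shortcut} from a location $u$ is a path from $u$ through the first $T$ new layers that ends in $B(u+X,1/2)$ and has $A_p\le-\kappa D/2$. We claim that a shortcut exists with positive probability. First, with positive probability there are $D$ consecutive steps in $E\cap B(w_0,1/(4D))$ with weights at most $\varphi_0$. They have $A_p\le-\kappa D$ and end within $1/4$ of $u+Dw_0$. Continue from there as in the definition of $\tau(Dz)$. This part ends within $1/4$ of its target with probability $1-e^{-V_d4^{-d}}$, and it costs more than $\kappa D/2$ with probability at most $2\eta/\kappa$. For small $\eta$, this proves the claim. Consequently, there are $R_0$ and $q_0>0$ such that a shortcut contained in $B(u,R_0)$ exists with probability at least $q_0$.

Let $s_M=\inf\{s:|\Sigma_t(s)|>M\}$. Condition on the boundary data and the old layers other than $t$, which determine $s_M$. Split the unit cubes of $\R^d$ into a finite number $C(R_0)$ of classes, so that cubes in one class are more than $2R_0$ apart. Some class carries a part of $\Sigma_t(s_M+1)$ of measure at least $M/C(R_0)$.

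Call a cube successful if layer $t$ has a point of $\Sigma_t(s_M+1)$ in it, at a location $u$ with a shortcut contained in $B(u,R_0)$. Cubes in one class are successful independently. A cube carrying measure $\mu\le1$ is successful with probability at least $q_0(1-e^{-\mu})\ge q_0\mu/2$. Hence the probability that no cube is successful is at most
\[
\eps_M=\exp\big(-q_0M/(2C(R_0))\big).
\]

Given a success at $u$, let $u+w$ be the next point of a path through $u$ of value at most $s_M+1$. Take $w'$ from (S). The last new layer has not been examined yet. With a probability $q_1>0$ depending only on $d$ and $\nu([0,\varphi_0])$, it has a point of weight at most $\varphi_0$ in $B(u+X+w',1/2)$. In that case we follow the shortcut, visit this point, and step to $u+w+X$. By (S),
\[
G''\le s_M+1-\kappa D/2+C,
\]
where $C$ does not depend on $w$ or $D$.

If $|\Sigma_t(G'+g+1)|>M$, then $s_M\le G'+g+1$. For large $D$, the last display then gives $G'-G''\ge\kappa D/4$. By \eqref{eq:nogain},
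\[
\av_t\Pp\{|\Sigma_t(G'+g+1)|>M\}\le\eps_M+\frac{8\eta}{\kappa q_1}.
\]
Choosing $\eta$, $D$ and $M$ in the stated order makes this at most $\delta$.
\end{proof}

Fix an integer $J\ge2(g+1)e^M/\delta$. Let $r_1<\dots<r_{J+1}=R$ be positive integers. Two paths \emph{meet} at a time if they use the same point at that time. For $j\le J$, call a time $t\in(R,n-R)$ \emph{$j$-regular} if any two paths of value at most $G'+g$ have the following properties:
\begin{itemize}
\item if they meet in $[t,t+r_{j+1}]$, then they meet in $[t,t+r_j]$;
\item if they meet in $[t-r_{j+1},t]$, then they meet in $[t-r_j,t]$.
\end{itemize}

\begin{lemma}\label{lem:regular}
Under the conditions of Lemma~\ref{lem:tight}, for any choice of the scales $r_j$,
\[
\frac1J\sum_{j=1}^J\av_t\Pp\{t\text{ is not }j\text{-regular}\}\le3\delta.
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $u_j=t+r_{j+1}$. For an integer $s$, let $\mathcal B_j(s)$ be the event that
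\begin{itemize}
\item $s-g-1<G'\le s$, and
\item some two paths of value at most $s$ are disjoint on $[t,t+r_j]$ and meet at time $u_j$.
\end{itemize}
Let $\mathcal C_j(s)\subset\mathcal B_j(s)$ be the event that, in addition, all paths of value at most $s$ use the same point at time $u_j$.

If the first property in the definition of regularity fails, then $\mathcal B_j(s)$ occurs for $s=\lceil G'+g\rceil$. Indeed, once the two paths meet, we can let both follow the cheaper of their continuations.

Condition on everything except layer $u_j$. Let $\Sigma^*\subset\Sigma_{u_j}(s)\setminus\Sigma_{u_j}(s-g-1)$ consist of those weighted points that would lie on two paths of value at most $s$ which are disjoint on $[t,t+r_j]$. The event $\mathcal B_j(s)$ requires a point in $\Sigma^*$, so its conditional probability is at most $|\Sigma^*|$. On the other hand, $\mathcal C_j(s)$ occurs if the layer has exactly one point in $\Sigma_{u_j}(s)$ and this point lies in $\Sigma^*$. That has conditional probability $|\Sigma^*|e^{-|\Sigma_{u_j}(s)|}$. Hence
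\[
\Pp\big(\mathcal B_j(s)\cap\{|\Sigma_{u_j}(s)|\le M\}\big)\le e^M\,\Pp(\mathcal C_j(s)).
\]

For fixed $s$, the events $\mathcal C_j(s)$ are pairwise disjoint, because $u_j\in[t,t+r_{j'}]$ when $j<j'$. Therefore
\[
\sum_s\sum_j\Pp(\mathcal C_j(s))\le\sum_s\Pp\{s-g-1<G'\le s\}=g+1.
\]
Together with Lemma~\ref{lem:tight}, this bounds the averaged probability that the first property fails by $\delta+(g+1)e^M/J\le3\delta/2$. The second property is treated in the same way, with $u_j=t-r_{j+1}$.
\end{proof}

\subsection{Counting cheap paths}\label{sec:count}
We use the BK inequality for marked Poisson processes \cite{vdB}: in a bounded region, the probability that two increasing events occur disjointly is at most the product of their probabilities. Let $Z$ be the largest number of pairwise disjoint subsets of the process belonging to a given measurable family of finite sets. Induction and exhaustion by bounded regions give $\Pp\{Z\ge i\}\le\Pp\{Z\ge1\}^i$, and so
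\begin{equation}\label{eq:BK}
\E Z\le1/\Pp\{Z=0\}.
\end{equation}

\emph{Step 1: the remaining parameters.}
Choose successively $r_1,m_1,r_2,m_2,\dots,r_{J+1}=R$ so that each pair $(r_j,m_j)$ satisfies \eqref{eq:favorable} and $r_{j+1}\ge Klm_j>r_j$. Let
\[
\Yc=\{0,\ y_0,\ y_1,\ y_0+y_2\},
\]
and take $n$ larger than $(3R+1)/\theta$ and than $|y|$ for all $y\in\Yc$. Define
\[
b(\omega,\gamma)=\frac1{nJ}\#\big\{(j,k):\ j\le J,\ R<k<n-2R,\ k\text{ is }(r_j,m_j)\text{-favorable for }\gamma\big\}.
\]
The restriction on $k$ removes a fraction less than $\theta$ of all times. By \eqref{eq:favorable}, the hypothesis of Lemma~\ref{lem:window} holds along our subsequence of factorials. Take the window problem and the geodesic $\gamma$ provided by that lemma.

\smallskip
\emph{Step 2: good tuples.}
Fix $j\le J$ and $R<k<n-2R$. Write $r=r_j$, $m=m_j$ and $k'=k+Klm$. Consider tuples $\bt$ in which $t_i$ is an inner time of slot $i$ of $[k,k']$. There are at most $m^{Kl}$ of them.

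Let $\Fc$ be generated by the boundary data and the layers outside the open interval $(k,k')$. All the maps $S_\bt$, and also $S_{k,K\bar a}$, act on these data in the same way. Given $\Fc$, they therefore produce the same conditional law of the shifted problem. Let $q$ be the conditional $(1-\theta/4)$-quantile of $G'$, so that
\begin{equation}\label{eq:quantile}
\Pp\{G'>q\mid\Fc\}\le\theta/4\le\Pp\{G'\ge q\mid\Fc\}.
\end{equation}
Call $\bt$ \emph{good} if
\begin{enumerate}
\item $k$ is $(r,m)$-favorable for $\gamma$, and $\psi^r_{t_i}(a_i)\in I_i$ for all $i$;
\item $G+1-cK<q$;
\item $W(\bar\gamma)\le G'_\bt+g$;
\item the times $k$, $k'$, $t_i$ and $t_i+1$, $i\le Kl$, are $j$-regular in $S_\bt\omega$.
\end{enumerate}
Put $P_{j,k}=m^{-Kl}\sum_\bt\Pp\{\bt\text{ is good}\}$.

By (a), the probability that $k$ is favorable, averaged over $j$ and $k$, is at least $\theta$. Condition~2 does not involve $\bt$. If it fails, then $G^{y_0,k}>q$ or $G^{y_0,k}\le G+1-cK$. By \eqref{eq:quantile} and Lemma~\ref{lem:flat}, this has averaged probability at most $\theta/2$. When $k$ is favorable, at least $\alpha^Km^{Kl}$ tuples satisfy condition~1.

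For conditions 3 and 4, we average over $k$ with the offsets $t_i-k$ fixed, and then over the offsets and $j$. By \eqref{eq:level} and Lemma~\ref{lem:regular}, their failure removes at most $\delta+3\delta(2Kl+2)$. By the choice of $\delta$,
\begin{equation}\label{eq:lower}
\frac1J\sum_j\av_kP_{j,k}\ge\alpha^K\theta/2-(6Kl+7)\delta=\alpha^K\theta/4.
\end{equation}

\emph{Step 3: the path attached to a good tuple.}
Let $\bt$ be good and $\omega'=S_\bt\omega$. Obtain $\gamma'$ from $\bar\gamma$ by replacing its part on $[k,k']$ with the geodesic of $\omega'$ having the same endpoints. One competitor for this geodesic is $\bar\gamma$ reoptimized on each $[t_i-r,t_i+r+1]$. So (a), \eqref{eq:cheap} and conditions 1--3 give
\begin{equation}\label{eq:value}
W(\gamma')\le G+1-cK<q,\qquad W(\gamma')\le W(\bar\gamma)\le G'_\bt+g.
\end{equation}

The paths $\gamma'$ and $\bar\gamma$ meet at times $k$ and $k'$, and $k'-k\le r_{j+1}$. By regularity of $t_i$ and $t_i+1$, they meet both in $[t_i-r,t_i]$ and in $[t_i+1,t_i+r+1]$. On any subinterval of $[k,k']$ containing no shifted step, both paths are geodesics of $\omega'$. By uniqueness of geodesics,
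\[
\gamma'=\bar\gamma\quad\text{outside the open intervals }(t_i-r,t_i+r+1).
\]

Call an inner time $t$ of slot $i$ a \emph{candidate} if the response $\psi_t^r(-a_i)$ of $\gamma'$ in $\omega'$ lies in $-I_i$. The last display has two consequences. First, $t_i$ is a candidate, since the response there is the negative of the original response $\psi^r_{t_i}(a_i)$. Second, at inner times of slot $i$ with $|t-t_i|>2r$, the responses of $\gamma'$ in $\omega'$ equal those of $\gamma$ in $\omega$. Since $k$ is favorable, slot $i$ has at most $\beta_im$ candidates.

The candidates are determined by $\omega'$ and by the restriction of $\gamma'$ to $[k+r,k'-r]$. We call this restriction the \emph{core} of $\gamma'$.

\smallskip
\emph{Step 4: the upper bound.}
Fix a configuration $\omega'$ of the shifted problem, including its boundary data. Consider all $\bt$ that are good for $S_\bt^{-1}\omega'$, and the paths $\gamma'$ attached to them. By Step~3, at most $\beta^Km^{Kl}$ of these tuples have the same core.

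Suppose that two of these paths meet in $[k,k']$. By \eqref{eq:value} and regularity of $k$ and $k'$, they meet in $[k,k+r]$ and in $[k'-r,k']$. Both are geodesics on $[k,k']$, so their cores coincide. Thus the number of distinct cores is at most the largest number $Z$ of paths of value less than $q$ that are pairwise disjoint on $(k,k')$.

Given $\Fc$, the layers in $(k,k')$ are independent Poisson processes. Whether a choice of one point from each of them extends to a path of value less than $q$ depends only on the chosen weighted points. Moreover, $Z=0$ exactly when $G'\ge q$. Hence \eqref{eq:BK} and \eqref{eq:quantile} give $\E Z\le4/\theta$.

Each $S_\bt$ is a bijection carrying the law of the original problem to that of the shifted one. Therefore
\[
P_{j,k}=m^{-Kl}\,\E\,\#\{\bt:\ \bt\text{ is good for }S_\bt^{-1}\omega'\}\le\beta^K\E Z\le4\beta^K/\theta.
\]
With \eqref{eq:lower}, this gives $(\beta/\alpha)^K\ge\theta^2/16$, contrary to \eqref{eq:K}. Proposition~\ref{prop:key} is proved.\qed

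\section{Proofs of the Remaining Results}\label{sec:rest}

\subsection{Proof of Theorem~\ref{thm:lip}}
Lemmas~\ref{lem:ac} and~\ref{lem:average} do not use (S). Let $\mu$ be a weak limit point of $(\mu_N)$. Then $\int L\,d\mu<\infty$, and Lemma~\ref{lem:ac}, applied to open sets, shows that $\mu$ is absolutely continuous.

The function $f_a(w)=L(w+a)-L(w)$ is continuous. By \eqref{eq:growth}, it is uniformly integrable with respect to the measures $\mu_N$. Lemma~\ref{lem:average} with $r=0$ gives
\[
\int f_a\,d\mu\ge\ip pa\quad\text{for all }a\in\R^d,\ p\in\partial\Lambda(v).
\]
By hypothesis, $|f_a|\le C|a|L$ for $|a|\le1$. By Rademacher's theorem, $L$ is differentiable $\mu$-a.e. Replace $a$ by $\eps a$, divide by $\eps$, and let $\eps\downarrow0$. Dominated convergence gives $\ip{\int\nabla L\,d\mu}a\ge\ip pa$ for all $a$. So $\int\nabla L\,d\mu$ is the only element of $\partial\Lambda(v)$.\qed

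\medskip
Let us check that (L2) of \cite{BE} implies the hypothesis of Theorem~\ref{thm:lip}. Normalize $\inf L=1$. That assumption provides a vector field $M$, a number $\eps_0>0$, and vectors $u_1,\dots,u_{d+1}$ whose convex hull contains $0$ in its interior. Its bounds on the remainder terms imply
\[
L(w+\eps u_i)\le L(w)+\eps\ip{M(w)}{u_i}+C\eps L(w),\quad0<\eps<\eps_0.
\]
Taking $\eps=\eps_0/2$ gives $\ip{M(w)}{u_i}\ge-CL(w)$ for all $i$, and hence $|M|\le CL$. Thus $\ln L(w+\eps u_i)\le\ln L(w)+C\eps$. Every $x\in\R^d$ is a nonnegative combination of the $u_i$ with coefficients summing to at most $C|x|$. So $\ln L$ is Lipschitz.

\subsection{Proof of Corollary~\ref{cor:front}}
The front is the image of the $C^1$ map $w\mapsto(1,w)/\Lambda(w)$. The map $(t,x)\mapsto x/t$ is a smooth left inverse of it on $\{t>0\}$, so it is a $C^1$ embedding.\qed

\end{document}
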